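\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp uniqueness and reconstruction of source terms]{Sharp uniqueness and reconstruction of source terms for diffusion equations in a cylinder}
\author{Claude}
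\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the factor $f$ in a source $f(t,x')R(t,x',y)$ from data on one face of a cylinder, for diffusion equations of any order $\alpha\in(0,2)$ in time. We prove well-posedness without the structural and elliptic regularity hypotheses of earlier work. The cross-section is arbitrary and the leading coefficients may be rough along the face. Under a mild condition on the mixed coefficients, a square Dini modulus of continuity in the normal direction, at the face only, is sufficient. This is optimal: for every other modulus, uniqueness fails for the Laplacian. For more regular coefficients we determine the exact range of the Dirichlet and Neumann measurements, and show that two-sided Lipschitz stability holds if and only if $R$ is bounded away from zero on the face. We apply this to time-dependent potentials.
\end{abstract}
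\maketitle

\section{Introduction}

\subsection{Statement}
Let $\omega\subset\R^{d-1}$, $d\geq2$, be a bounded domain and let $\Omega=\omega\times(0,\ell)$. We write $x=(x',y)\in\Omega$ and put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\omega$. Consider
$$\mathcal Au=-\dv(a(t,x)\nabla u)+q(t,x)u,$$
where $q\in L^\infty(Q)$ and the matrix $a$ is real, symmetric, bounded, measurable and uniformly positive definite. For $\alpha\in(0,2)$, with $\partial_t^\alpha$ the Caputo derivative, the direct problem is
\begin{equation}\label{eq}
\left\{\begin{aligned}&\partial_t^\alpha u+\mathcal Au=F&&\text{in }Q,\\
&\partial_t^ku(0,\cdot)=0&&\text{for integers }0\leq k<\alpha.\end{aligned}\right.
\end{equation}
The conormal derivative of $u$ vanishes on $\{y=\ell\}$. On the side $\partial\omega\times(0,\ell)$ we fix either the Dirichlet or the conormal condition. On the face $\{y=0\}$ there are two cases:
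\begin{itemize}
\item[(N)] the conormal derivative vanishes and $u$ is measured;
\item[(D)] $u$ vanishes and the conormal derivative is measured.
\end{itemize}
The inverse problem is to find the source from the measurement.

\subsection{Obstruction against uniqueness}
Applying $\partial_t^\alpha+\mathcal A$ to a function which vanishes near the face produces a source with zero data. A general $F$ therefore cannot be recovered. As in \cite{KY}, we look for
\begin{equation}\label{source}F(t,x',y)=f(t,x')R(t,x',y),\end{equation}
with $R\in L^\infty(Q)$ known. We will see that there is a second obstruction inside this class: uniqueness can fail although $R\to1$ uniformly as $y\to0$.

\subsection{Motivations}
Equation \eqref{eq} with $\alpha\neq1$ models anomalous transport in heterogeneous media \cite{MK}, and \eqref{source} describes a source with known depth profile and unknown, time-varying horizontal distribution. The horizontal diffusivity of such a medium usually varies with depth and may jump across vertical interfaces. It is thus natural to ask which properties of the medium are really needed.

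\subsection{Known results}
For $\alpha=1$, sources of the form \eqref{source} were studied by Isakov \cite[Section 6.3]{I} and by Pyatkov \cite{Py}, and the related coefficient problem by Gaitan and Kian \cite{GK}.

For $\alpha\in(0,2)$, Kian and Yamamoto \cite{KY} reduced case (N) to a well-posed equation $f=h+\mathcal Hf$ in $L^2(\Sigma)$. They assume that $\omega$ and $a=a(x)$ are $\mathcal C^2$, that $a_{jd}=0$ on both ends of the cylinder for $j<d$, that $\partial_yR$ is bounded and that $|R|\geq c>0$ on the face. They also require $H^2$ regularity for two elliptic problems in $\Omega$, and
\begin{equation}\label{struct}\partial_ya_{ij}=0,\quad 1\leq i,j\leq d-1.\end{equation}
For case (D) they obtain a stability estimate under further smoothness assumptions. Jin, Kian and Zhou \cite{JKZ} extended both results to time-dependent coefficients, of class $\mathcal C^3$ in $x$, when $\alpha<1$. They keep the elliptic regularity hypotheses and \eqref{struct}, and point out that their argument does not work without \eqref{struct}. These two papers are the closest to ours.

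More recently, Ashurov and Mukhiddinova \cite{AM} treated a rectangle, Mukhiddinova \cite{Mu} treated integral observations, and Durdiev \cite{Du} recovered a potential $q(t,x')$ in the whole space for H\"older coefficients independent of $t$ and $y$.

\subsection{Preliminary properties}
Let $V=H^1_0(\omega)$ or $V=H^1(\omega)$, according to the condition on the side, and set
$$\mathcal V_N=L^2(0,\ell;V)\cap H^1(0,\ell;L^2(\omega)),\qquad \mathcal V_D=\{v\in\mathcal V_N:\ v|_{y=0}=0\}.$$
Through its sesquilinear form, $\mathcal A$ maps each of these spaces to its antidual. We denote by $I^\alpha$ the convolution with $t_+^{\alpha-1}/\Gamma(\alpha)$.

\begin{defn}\label{d1}
Let $j\in\{N,D\}$ and $F\in L^2(Q)$. The weak solution $u_j[F]$ is the function $u\in L^2(0,T;\mathcal V_j)$ such that $u+I^\alpha(\mathcal Au-F)=0$ in $L^2(0,T;\mathcal V_j^*)$. We call $F$ invisible if $u_N[F]|_{y=0}=0$.
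\end{defn}

A source is invisible exactly when $u_N[F]=u_D[F]$, that is, when the conormal derivative of $u_D[F]$ vanishes on the face in the variational sense. Uniqueness is thus the same question in cases (N) and (D).

We will use the condition
\begin{equation}\label{time}|a(t,x)-a(t',x)|\leq C|t-t'|^\beta\quad\text{for some }\beta\in(\alpha/4,1].\end{equation}
\emph{It is always assumed when $\alpha>1$}; for $\alpha\leq1$ it is assumed only where stated. Then $u_j[F]$ exists, is unique and depends continuously on $F$ (Lemma \ref{energy}).

\subsection{Main results}
A \emph{modulus} is a concave nondecreasing function $\eps:(0,\ell]\to[0,\infty)$ with $\eps(0+)=0$. It is \emph{$p$-Dini} if $\int_0^\ell\eps(y)^p\,dy/y<\infty$. We assume that
\begin{equation}\label{mod}|a(t,x',y)-a^0(t,x')|+|R(t,x',y)-R^0(t,x')|\leq\eps(y)\end{equation}
for some $a^0$, $R^0$ and some modulus $\eps$, and we write
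$$a^0=\begin{pmatrix}a'&b\\ b^{\top}&\rho\end{pmatrix},\qquad \rho=a^0_{dd}.$$
The nondegeneracy condition is
\begin{equation}\label{nd}|R^0|\geq c>0\quad\text{a.e. in }\Sigma.\end{equation}
Our first result holds under either of the following conditions, where $\nabla'=\nabla_{x'}$.
\begin{itemize}
\item[(H1)] The modulus $\eps$ is $1$-Dini and \eqref{time} holds.
\item[(H2)] The modulus $\eps$ is $2$-Dini and, for a.e. $t$,
\begin{equation}\label{cross}\Big|\int_\omega b\cdot\nabla'(|v|^2)\,dx'\Big|\leq C\norm{v}^2_{L^2(\omega)},\quad v\in V.\end{equation}
\end{itemize}
Condition \eqref{cross} holds if $b=0$, as assumed in \cite{JKZ,KY}. It also holds if $V=H^1_0(\omega)$ and $\dv'b$ is bounded.

Put $r_k=2^{-k}\ell$, let $\norm{F}_{(k)}$ be the $L^2$ norm of $F$ on $\{0<y<r_k\}$, and set
$$[F]_{s,p}=\big\lVert\big(r_k^{-s}\norm{F}_{(k)}\big)_{k\geq0}\big\rVert_{\ell^p}.$$
For example, $[F]_{1/2,2}$ is equivalent to $\norm{y^{-1/2}F}_{L^2}$.

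\begin{thm}\label{t1}
Let $p\in\{1,2\}$ and assume \eqref{mod}, \eqref{nd} and \emph{(H$p$)}. Let $F\in L^2(Q)$ satisfy $[F-F^0]_{1/2,p}<\infty$ for some $F^0\in L^2(\Sigma)$. Then there is exactly one $f\in L^2(\Sigma)$ such that $F-fR$ is invisible, and
$$\norm{f}_{L^2(\Sigma)}\leq C\big(\norm{F^0}_{L^2(\Sigma)}+[F-F^0]_{1/2,p}\big).$$
In particular, in both cases \emph{(N)} and \emph{(D)}, the measurement determines the factor $f\in L^2(\Sigma)$ in \eqref{source}.
\end{thm}

To describe the set of measurements we need more regularity.
\begin{itemize}
\item[(H3)] The domain $\omega$ is $\mathcal C^2$, $b=0$, \eqref{time} holds with $\beta>\alpha/2$, and $\eps$ is $2$-Dini. Each of $q,\partial_{x_1}a,\dots,\partial_{x_d}a$ differs from a bounded function of $(t,x')$ by at most $\eps(y)$.
\end{itemize}
Let $X_N$ be the space of all $g\in L^2(0,T;H^2(\omega))\cap I^\alpha L^2(\Sigma)$ satisfying the side condition, that is, $g=0$ or $a'\nabla'g\cdot\nu=0$ on $\partial\omega$. Its norm is $\norm{g}_{L^2(0,T;H^2(\omega))}+\norm{\partial_t^\alpha g}_{L^2(\Sigma)}$. Let $X_D$ be the space of restrictions to $\Sigma$, with the quotient norm, of the elements of
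$$\VV=H^{\alpha/2}(\R;L^2(\omega))\cap L^2(\R;V)$$
which vanish for $t<0$. We will show that, under (H3),
$$\mathcal P_N=\partial_t^\alpha-\dv'(a'\nabla'),\qquad \mathcal P_D=\rho\,(\rho^{-1}\mathcal P_N)^{1/2}$$
are isomorphisms from $X_N$ and $X_D$, respectively, onto $L^2(\Sigma)$. The measurements are
$$\mathcal M_Nf=u_N[fR]|_{y=0},\qquad \mathcal M_Df=\partial_yu_D[fR]|_{y=0}:=\lim_{y\to0}y^{-1}u_D[fR](\cdot,\cdot,y),$$
with the limit taken in $L^2(\Sigma)$.

\begin{thm}\label{t2}
Assume \eqref{mod} and \emph{(H3)}, and let $j\in\{N,D\}$. Then $\mathcal M_j$ is well defined and bounded from $L^2(\Sigma)$ to $X_j$, and the following are equivalent:
\begin{itemize}
\item[(i)] condition \eqref{nd} holds;
\item[(ii)] $\mathcal M_j$ is an isomorphism from $L^2(\Sigma)$ onto $X_j$;
\item[(iii)] $\norm{f}_{L^2(\Sigma)}\leq C\norm{\mathcal M_jf}_{X_j}$ for all $f\in L^2(\Sigma)$.
\end{itemize}
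In that case $\mathcal H_j=1-(R^0)^{-1}\mathcal P_j\mathcal M_j$ has spectral radius zero in $L^2(\Sigma)$, and for every $g\in X_j$ the solution of $\mathcal M_jf=g$ is
$$f=\sum_{n\geq0}\mathcal H_j^nh,\qquad h=\frac{\mathcal P_jg}{R^0}.$$
\end{thm}

The $2$-Dini condition cannot be weakened in either theorem.

\begin{thm}\label{t3}
Let $\alpha\in(0,2)$ and $\mathcal A=-\Delta$, and let $\eps$ be any modulus which is not $2$-Dini. There exist a real function $R=R(t,y)$ with $|R-1|\leq\eps(y)$ and a nonzero real $f\in L^2(\Sigma)$ such that $fR$ is invisible.
\end{thm}

Finally, let $q_1,q_2\in L^\infty(\Sigma)$. Let $v_1,v_2$ be weak solutions of $\partial_t^\alpha v_i-\dv(a\nabla v_i)+q_iv_i=0$ with the same, nonhomogeneous, initial and boundary data of type (D). Denote by $h_0$ their common value on the face.

\begin{cor}\label{c1}
Let $\omega$, $a$ and $\eps$ be as in Theorem \ref{t2}. Assume that $|q_1|\leq M$, $0<c\leq|h_0|\leq M$ and $|v_2-h_0|\leq\eps(y)$. Then
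$$C^{-1}\norm{q_1-q_2}_{L^2(\Sigma)}\leq\norm{\partial_y(v_1-v_2)|_{y=0}}_{X_D}\leq C\norm{q_1-q_2}_{L^2(\Sigma)},$$
where $C$ depends only on $\alpha,T,\Omega,a,\eps,c,M$.
\end{cor}

\subsection{Comments about the results}
Theorem \ref{t2} removes \eqref{struct} and all elliptic regularity hypotheses in $\Omega$ from the reconstruction theorems of \cite{JKZ,KY}. Their remaining assumptions imply (H3), and their function $h$ agrees with ours up to lower order terms. The theorem also identifies the range and shows that \eqref{nd} is necessary.

In case (D), \cite{JKZ,KY} give one-sided estimates for smoother $f$. For instance, \cite{KY} bounds $f$ in $L^\infty_tL^2$ by the flux in $L^\infty_tH^{3/2}\cap W^{1,\infty}_tH^\delta$, $\delta>0$. We measure $f$ in $L^2(\Sigma)$ and obtain an isomorphism, so the norm of $X_D$ is the best possible one. Corollary \ref{c1} holds in every dimension and involves no derivatives of the potentials.

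Theorems \ref{t1} and \ref{t3} give an exact criterion. Among problems satisfying \eqref{nd} and \eqref{cross}, \emph{the bound \eqref{mod} guarantees uniqueness if and only if $\int_0^\ell\eps(y)^2\,dy/y<\infty$}. For $\alpha\leq1$ and $b=0$, the matrix $a^0$ need only be measurable in $(t,x')$. We are not aware of such a criterion even for $\alpha=1$.

Two cases remain open when \eqref{cross} fails. If \eqref{time} holds, we do not treat moduli which are $2$-Dini but not $1$-Dini. If \eqref{time} also fails, we prove nothing. Our proof relies on an $L^2$ estimate for a Dirichlet problem, and the preprint \cite{CE} gives a counterexample to a global estimate of this type for symmetric time-dependent coefficients. The condition $b=0$ in Theorem \ref{t2} cannot simply be dropped; see Remark \ref{r1}.

The proofs in \cite{JKZ,KY} differentiate the equation in $y$, which is what requires \eqref{struct}. We freeze the coefficients on the face and differentiate solutions of the frozen adjoint equation instead. The error is controlled because a solution with zero Cauchy data has a gradient of size $O(y)$ on average.

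Several ingredients are borrowed. Coercivity after a rotation in time goes back to Kaplan \cite{Ka}, causality through exponential weights is taken from Picard \cite{Pi}, and the proof of a Rellich estimate by translations follows Savar\'e \cite{Sa}. Lemma \ref{square} is an elementary relative of the square function estimates of \cite{AEN}. A transversal square Dini threshold is known for harmonic measure \cite{FJK}. The same threshold governs the existence of slowly varying inner functions \cite{AAN,Sm}; this fact and martingale constructions such as \cite{Ca} suggested Theorem \ref{t3}.

\subsection{Outline}
Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 2, 3 and 4. Corollary \ref{c1} is derived at the end of Section 3. The Appendix contains the energy theory of the direct problem.

\section{Proof of Theorem \ref{t1}}

Replacing $(f,R)$ by $(R^0f,R/R^0)$ and $\eps$ by a multiple of it, we may assume that $R^0=1$. We extend $a,q,R$ to even $2T$-periodic functions of $t$ and conjugate the equation by $e^{-\tau t}$. The parameter $\tau\geq1$ is always taken large. Constants do not depend on $\tau$, and $o(1)$ refers to $\tau\to\infty$.

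Let $D$ and $\Lambda$ be the Fourier multipliers in $t$ with symbols $(\tau+i\xi)^\alpha$ and $|\tau+i\xi|^{\alpha/2}$. Put $\HH=L^2(\R\times\omega)$ and $\norm{v}_\VV^2=\norm{\nabla'v}^2+\norm{\Lambda v}^2$. Norms and pairings are those of $L^2$ in all the variables present, and $\norm{\cdot}_J$ means that $y$ is restricted to the interval $J$. Set
$$\DD u=(\nabla u,\Lambda u),\qquad E(J)=L^2(J;\VV)\cap H^1(J;\HH),$$
with norm $\norm{\DD u}_J$. Note that $\norm{u}\leq\tau^{-\alpha/2}\norm{\Lambda u}$. If $J$ has left endpoint $0$, then $E_0(J)$ is the subspace where $u(0):=u|_{y=0}$ vanishes. We omit $J$ when $J=(0,\ell)$. Define
$$\ip{\LL u}{v}=\ip{Du}{v}+\ip{a\nabla u}{\nabla v}+\ip{qu}{v},\qquad \ip{\LL_0u}{v}=\ip{Du}{v}+\ip{a^0\nabla u}{\nabla v}.$$
The second form makes sense on every $J$ and is invariant under translations in $y$. A linear map is \emph{causal} if, for every $t_0$, it preserves the property of vanishing for $t<t_0$. The next lemma is proved in the Appendix.

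\begin{lem}\label{energy}
Let $L$ be $\LL$, or $\LL_0$, or, if \eqref{time} holds, $\Lambda^s\LL_0\Lambda^{-s}$ with a fixed $s\in(0,2\beta/\alpha)$.
\begin{itemize}
\item[(i)] There is a unitary Fourier multiplier $\Theta$ in $t$ such that $\norm{\DD u}^2\leq C\re\ip{Lu}{\Theta u}$ on $E(J)$. Hence $L$ is an isomorphism from $E(J)$ onto $E(J)^*$, and from $E_0(J)$ onto $E_0(J)^*$.
\item[(ii)] In the last two cases, let $U\in E(J)$ solve $LU=0$ inside $J$. If $\zeta(y)$ is bounded, Lipschitz and zero at the finite endpoints of $J$, then
\begin{equation}\label{cacc}\norm{\zeta\DD U}\leq C\norm{\zeta'U}.\end{equation}
Away from the endpoints, $\partial_yU$ is again a solution of class $E$.
\item[(iii)] The inverses of $\LL$ and $\LL_0$ are causal on data which are $L^2$ in time with values in the antidual of the spatial form domain. The weak solution of Definition \ref{d1} is unique and equals $e^{\tau t}\LL^{-1}(e^{-\tau t}F)$ on $(0,T)$, where $F$ is extended by zero.
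\end{itemize}
The same statements hold for the adjoints, with time reversed, and for the analogous operators on $\omega$.
\end{lem}

For $G=(G_1,\dots,G_{d+1})\in L^2$, define $\DD^*G\in E^*$ by $\ip{\DD^*G}{v}=\ip{G}{\DD v}$. Let $Y$ be the space of all $\Phi\in E^*$ for which
$$\norm{\Phi}_Y=\inf\{[G]_{3/2,p}:\ \Phi=\DD^*G\}$$
is finite. Let $Y_{t_0}$ consist of the elements of $Y\cap L^2(\R;\mathcal V_N^*)$ vanishing for $t<t_0$. We fix a smooth function $0\leq\chi(y)\leq1$, equal to $1$ for $y\leq\ell/2$ and to $0$ for $y\geq3\ell/4$.

\begin{lem}\label{emb}
For $F\in L^2(0,\ell;\HH)$ and $n\geq0$,
$$\norm{F}_Y\leq C\big\lVert\big(r_k^{-1/2}\norm{F}_{(k)}\big)_{k\geq n}\big\rVert_{\ell^p}+C_n\norm{\Lambda^{-1}F}.$$
In particular $\norm{F}_Y\leq C[F]_{1/2,p}$. If $\norm{F(y)}\leq N\tilde\eps(y)$ with a fixed $p$-Dini modulus $\tilde\eps$, then $\norm{F}_Y\leq o(1)N$.
\end{lem}
\begin{proof}
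Take $G_d=-\chi(2^ny)\int_0^yF$, $G_{d+1}=\Lambda^{-1}(F+\partial_yG_d)$, and let the other components be zero. Since $G_d$ vanishes at $0$ and $\ell$, we have $F=\DD^*G$. Moreover $\norm{G_d}_{(k)}\leq r_j\norm{F}_{(j)}$ with $j=\max(k,n)$. The function $G_{d+1}$ vanishes for $y<r_{n+1}$ and has norm at most $C\norm{\Lambda^{-1}F}$. This gives the estimate. For the last assertion, choose first $n$ and then $\tau$ large.
\end{proof}

Below, equations for $u\in E_0$ are required to hold in $E^*$. Since the test functions are free on the face, this means that both Cauchy data of $u$ vanish. We first show that such solutions decay at the face.

\begin{lem}\label{decay}
Let $1\leq s\leq3/2$ and let $u\in E_0$ satisfy $\LL u=F+\DD^*G$ in $E^*$. Then
$$[\DD u]_{s,\infty}\leq CN,\qquad N:=[F]_{s-1,\infty}+[G]_{s,\infty}.$$
\end{lem}
\begin{proof}
By Lemma \ref{energy}, $\norm{\DD u}\leq CN$. Extend $w=\chi u$ by zero to $y\in\R$. Testing the equation with $\chi v$ gives $\LL_0w=\tilde F+\DD^*\tilde G$ in $E(\R)^*$, where
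\begin{equation}\label{cut}
\begin{aligned}\tilde F&=\chi(F-qu)+\chi'(G_d-e_d\cdot a\nabla u),\\
\tilde G&=\chi G+\big(\chi'u\,a^0e_d-\chi(a-a^0)\nabla u,\ 0\big)\end{aligned}
\end{equation}
are extended by zero and $e_d=(0,\dots,0,1)$. Since $\norm{u}_{(k)}\leq r_k\norm{\partial_yu}$,
\begin{equation}\label{Nk}N_k:=r_k\norm{\tilde F}_{(k)}+\norm{\tilde G}_{(k)}\leq Cr_k^sN+C\eps(r_k)\norm{\DD u}_{(k)}.\end{equation}
On the whole line, Lemma \ref{energy} and translation invariance give
\begin{equation}\label{line}\norm{\DD\LL_0^{-1}\DD^*G'}\leq C\norm{G'},\qquad\norm{\DD\partial_y\LL_0^{-1}F'}\leq C\norm{F'},\qquad F',G'\in L^2.\end{equation}

Fix $n\geq1$ and put $\Delta_nv(y)=v(y)-2v(y-r_n)+v(y-2r_n)$. As $w=0$ for $y<0$, we have $u=\Delta_nw$ on $(0,r_n)$. Write $w=w_0+\dots+w_{n-1}$, where $w_k$ is the solution on the line whose data are $\tilde F,\tilde G$ restricted to $(r_{k+1},r_k)$ if $k\leq n-2$, and to $(0,r_{n-1})$ if $k=n-1$. By \eqref{line}, $\norm{\DD\Delta_nw_{n-1}}\leq CN_{n-1}$.

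For $k\leq n-2$, the function $w_k$ solves the homogeneous equation in $y<r_{k+1}$. We use \eqref{line}, and then \eqref{cacc} once for the part coming from $\tilde F$ and twice for the part coming from $\tilde G$. This yields
$$\norm{\DD\Delta_nw_k}_{(n)}\leq r_n^2\norm{\DD\partial_y^2w_k}_{(-\infty,r_{k+2})}\leq C4^{k-n}N_k.$$
With $m_n=r_n^{-s}\norm{\DD u}_{(n)}$, we obtain from \eqref{Nk}
$$m_n\leq CN+C\sum_{k<n}2^{(k-n)/2}\eps(r_k)m_k.$$
Since $\eps(r_k)\to0$, there is a fixed $n_0$ such that $m_n\leq CN+\frac12\max_{k<n}m_k$ for $n\geq n_0$. For $n<n_0$ we have $m_n\leq C\norm{\DD u}\leq CN$. The result follows by induction.
\end{proof}

We now turn to the test functions. Let $\mathcal U$ be the space of all $U\in E(\R)$ such that $\partial_yU\in E(\R)$ and $\LL_0^*U=0$ in $y>-\eta$ for some $\eta>0$. Put $s_k(U)=r_k^{1/2}\norm{\partial_yU}_{(r_k/4,\,2r_k)}$, and let $p'$ be the exponent conjugate to $p$.

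\begin{lem}\label{square}
Under \emph{(H$p$)}, every $U\in\mathcal U$ satisfies
$$\norm{(s_k(U))_{k\geq0}}_{\ell^{p'}}+\tau^{\alpha/4}\norm{U}_{(0,\infty)}\leq C\norm{U(0)}.$$
\end{lem}
\begin{proof}
Unless indicated otherwise, integrals in $y$ are over $(0,\infty)$.

\emph{Step 1.} Assume \eqref{time}. We show that
\begin{equation}\label{rel}\norm{\Lambda^{1/2}U}+\sup_{r>0}r^{-1/2}\norm{U}_{(0,r)}\leq C\norm{U(0)}.\end{equation}
For $F\in L^2$, let $w\in E_0(0,\infty)$ solve the Dirichlet problem $\LL_0w=F$. Lemma \ref{energy} with $s=1/2$ gives $\Lambda^{1/2}w\in E_0(0,\infty)$ and $\norm{\DD\Lambda^{1/2}w}^2\leq C|\ip{F}{\Theta\Lambda w}|$. Put
$$N^2=|\ip{F}{\partial_yw}|+\norm{\DD\Lambda^{1/2}w}^2.$$
Then $N\leq C\norm{\Lambda^{-1/2}F}$ and $N^2\leq C\norm{F}\norm{\DD w}$. If $F$ is supported in $y\leq r$, Poincar\'e's inequality gives $\norm{\DD w}\leq Cr\norm{F}$, so that $N\leq Cr^{1/2}\norm{F}$.

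Extend $w$ by zero and let $z=w-w(\cdot-\delta)$, $\delta>0$. Since $a^0$ is symmetric and independent of $y$,
$$\ip{a^0\nabla z}{\nabla z}=2\re\ip{a^0\nabla w}{\nabla z}=2\re\ip{F-Dw}{z}.$$
As $z=w$ on $(0,\delta)$, it follows that $\limsup_{\delta\to0}\delta^{-1}\norm{\nabla w}^2_{(0,\delta)}\leq CN^2$. For $\zeta=\min(y/\delta,1)$ we have $\ip{\LL_0(\zeta w)}{U}=0$, and therefore
$$\ip{F}{\zeta U}=\frac1\delta\int_0^\delta\big(\ip{e_d\cdot a^0\nabla w}{U}-\ip{w}{e_d\cdot a^0\nabla U}\big)dy.$$
The second term is at most $C\norm{\partial_yw}_{(0,\delta)}\norm{\nabla U}_{(0,\delta)}$ in modulus. Letting $\delta\to0$, we get $|\ip{F}{U}|\leq CN\norm{U(0)}$. The choices $F=\Lambda U$ and $F=\mathbf 1_{(0,r)}U$ prove \eqref{rel}.

By \eqref{cacc}, $s_k(U)\leq Cr_k^{-1/2}\norm{U}_{(0,4r_k)}$. This settles the case $p=1$.

\emph{Step 2.} Still assuming \eqref{time}, take a smooth $\zeta$ equal to $0$ for $y\leq-\eta/2$ and to $1$ for $y\geq0$. Then
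$$\LL_0^*(\zeta U)=-\dv(\zeta'Ua^0e_d)-\zeta'e_d\cdot a^0\nabla U.$$
By Lemma \ref{comm}, $\Lambda^{1/2}$ maps the right-hand side into $E(\R)^*$. Hence $\Lambda^{1/2}U\in E(0,\infty)$, and this function solves the equation conjugated by $\Lambda^{1/2}$. Using \eqref{cacc} with the weights $\min(y,n)$, $n\to\infty$, we find $\norm{y\Lambda^{3/2}U}\leq C\norm{\Lambda^{1/2}U}$. Thus
\begin{equation}\label{tsq}\int y\norm{\Lambda U(y)}^2dy\leq\norm{\Lambda^{1/2}U}\,\norm{y\Lambda^{3/2}U}\leq C\norm{U(0)}^2.\end{equation}

\emph{Step 3.} Assume (H2). By \eqref{cacc}, $yU\in E_0(0,\infty)$. We test the equation with $yU$, take real parts and use \eqref{cross}:
\begin{equation}\label{ysq}
\begin{aligned}\int y\big(\ip{a^0\nabla U}{\nabla U}+\re\ip{DU}{U}\big)dy&=\frac12\norm{\rho^{1/2}U(0)}^2-\frac12\int b\cdot\nabla'|U|^2\,dt\,dx\\
&\leq C\norm{U(0)}^2+C\norm{U}^2.\end{aligned}
\end{equation}
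If $\alpha>1$, then \eqref{time} holds, and \eqref{rel}--\eqref{ysq} give $\int y\norm{\nabla U}^2dy+\tau^{\alpha/2}\norm{U}^2\leq C\norm{U(0)}^2$. If $\alpha\leq1$, the same bound follows from \eqref{ysq} by absorption, because $\re(\tau+i\xi)^\alpha\geq\tau^\alpha$ and
$$\norm{U}^2=-2\re\int y\ip{\partial_yU}{U}dy\leq\tau^{-\alpha/2}\int y\big(\norm{\partial_yU}^2+\tau^\alpha\norm{U}^2\big)dy.$$
Since $\sum_ks_k(U)^2\leq C\int y\norm{\partial_yU}^2dy$, the proof is complete.
\end{proof}

We can now solve the inverse problem for the frozen operator. Elements of $\HH$ are regarded as functions independent of $y\in(0,\ell)$.

\begin{lem}\label{model}
For every $\Phi\in Y$ there is exactly one pair $(u,h)\in E_0\times\HH$ with $\LL_0u=h+\Phi$ in $E^*$. It satisfies $\norm{h}\leq C\norm{\Phi}_Y$, and it vanishes for $t<t_0$ if $\Phi\in Y_{t_0}$.
\end{lem}
\begin{proof}
Write $\Phi=\DD^*G$. For an arbitrary $h\in\HH$, let $u\in E(-\infty,\ell)$ solve
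$$\ip{\LL_0u}{v}=\ip{h+\Phi}{v|_{(0,\ell)}},\qquad v\in E(-\infty,\ell).$$
Then $\norm{\DD u}\leq C(\tau^{-\alpha/2}\norm{h}+\norm{G})$. The pairs in the statement correspond exactly to those $h$ for which $u=0$ in $y<0$. With $w=\chi u\in E(\R)$, we claim that this is equivalent to
\begin{equation}\label{orth}\ip{\LL_0w}{\partial_yU}=0\quad\text{for all }U\in\mathcal U.\end{equation}
Necessity is clear, since $\partial_yU$ solves the adjoint equation in $y>-\eta$. Conversely, for $\psi\in\mathcal C_0^\infty((-\infty,0);\HH)$ take $U=(\LL_0^*)^{-1}\psi$ on the line. Then \eqref{orth} reads $\ip{w}{\partial_y\psi}=0$. So $w$ is independent of $y$ in $y<0$, and it vanishes there because it is square integrable.

By \eqref{cut} with $a=a^0$ and $q=0$,
\begin{align*}
\ip{\LL_0w}{\partial_yU}+\ip{h}{U(0)}={}&-\ip{\chi'h}{U}+\ip{\chi G}{\DD\partial_yU}\\
&+\ip{\chi'(G_d-e_d\cdot a^0\nabla u)}{\partial_yU}+\ip{\chi'u\,a^0e_d}{\nabla\partial_yU}.
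\end{align*}
By \eqref{cacc}, $\norm{\DD\partial_yU}_{(r_{k+1},r_k)}\leq Cr_k^{-3/2}s_k(U)$. Summing over $k$ and using Lemma \ref{square}, we bound the right-hand side by
$$C\big(\tau^{-\alpha/4}\norm{h}+[G]_{3/2,p}\big)\norm{U(0)}.$$

The traces $U(0)$ are dense in $\HH$. Indeed, for $\phi\in\mathcal C_0^\infty(\R;V)$ let $U_\phi\in E(0,\infty)$ solve $\LL_0^*U_\phi=0$, $U_\phi(0)=\phi$. The translate $U_\phi(\cdot+\delta)$, cut off near $y=-\delta$, belongs to $\mathcal U$, and its trace tends to $\phi$ as $\delta\to0$. Consequently there are linear operators $K:\HH\to\HH$ and $K':Y\to\HH$, with $\norm{K}=o(1)$ and $\norm{K'}\leq C$, such that
$$\ip{\LL_0w}{\partial_yU}=\ip{Kh+K'\Phi-h}{U(0)}.$$
Thus \eqref{orth} holds if and only if $h=(1-K)^{-1}K'\Phi$.

Finally, let $\Phi\in Y_{t_0}$ and let $h$ vanish for $t<t_0$. Then so does $w$. If $\phi$ is supported in $t<t_0$, then $U_\phi$ vanishes for $t>t_0$, and the pairing in \eqref{orth} is zero for its translates because $D$ is causal. Hence $Kh+K'\Phi$ vanishes for $t<t_0$. The last assertion follows from the Neumann series.
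\end{proof}

\begin{prop}\label{main}
For every $\Phi\in Y$ there is exactly one pair $(u,f)\in E_0\times\HH$ with $\LL u=Rf+\Phi$ in $E^*$. It satisfies
\begin{equation}\label{apriori}\norm{f}+[\DD u]_{3/2,\infty}\leq C\norm{\Phi}_Y,\end{equation}
and it vanishes for $t<t_0$ if $\Phi\in Y_{t_0}$.
\end{prop}
\begin{proof}
For $(u,f)\in E_0\times\HH$ put $\Psi(u,f)=(R-1)f-(\LL-\LL_0)u$, and let $\eps_n^*=\norm{(\eps(r_k))_{k\geq n}}_{\ell^p}$. We have $\norm{(a-a^0)\nabla u}_{(k)}\leq\eps(r_k)\norm{\DD u}_{(k)}$ and $[qu]_{1/2,p}\leq C\norm{\DD u}$. By Lemma \ref{emb},
\begin{equation}\label{pert}\norm{\Psi(u,f)}_Y\leq o(1)\norm{f}+\eps_n^*[\DD u]_{3/2,\infty}+C_n\norm{\DD u}.\end{equation}
If $(u,f)$ is a solution, Lemmas \ref{decay} and \ref{energy} give
$$[\DD u]_{3/2,\infty}\leq C(\norm{f}+\norm{\Phi}_Y),\qquad\norm{\DD u}\leq C(\tau^{-\alpha/2}\norm{f}+\norm{\Phi}_Y).$$
Since $\LL_0u=f+\Psi(u,f)+\Phi$, Lemma \ref{model} yields
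$$\norm{f}\leq\big(o(1)+C\eps_n^*+C_n\tau^{-\alpha/2}\big)\norm{f}+C_n\norm{\Phi}_Y.$$
As $\eps_n^*\to0$, choosing $n$ and then $\tau$ large proves \eqref{apriori} and uniqueness.

For existence, consider $\LL_0u=f+\sigma\Psi(u,f)+\Phi$ with $0\leq\sigma\leq1$. This is our problem for the coefficients $a^0+\sigma(a-a^0)$, $\sigma q$ and $1+\sigma(R-1)$, so \eqref{apriori} holds uniformly in $\sigma$. For $\sigma=0$ it is solvable by Lemma \ref{model}. By \eqref{pert}, $\Psi$ is bounded into $Y$ for the complete norm on the left of \eqref{apriori}. Successive approximation therefore carries solvability from $\sigma$ to all $\sigma'$ within a fixed distance. It also carries the support property, because $\Psi(u,f)\in Y_{t_0}$ when an iterate $(u,f)$ vanishes for $t<t_0$. We reach $\sigma=1$ in finitely many steps.
\end{proof}

\textbf{Proof of Theorem \ref{t1}.} Extend $F$ and $F^0$ by zero in time and fix $\tau$. By Lemma \ref{emb}, $\Phi=e^{-\tau t}(RF^0-F)$ belongs to $Y_0$. Let $(u,f_1)$ be given by Proposition \ref{main}. Then $f=F^0+e^{\tau t}f_1|_\Sigma$ satisfies the required estimate, and $u_N[fR-F]=e^{\tau t}u|_Q$ vanishes on the face.

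For uniqueness, let $fR$ be invisible. Extend $f$ by zero and put $u=\LL^{-1}(e^{-\tau t}fR)\in E$. We know that $u|_{y=0}=0$ only for $t<T$, so we localize in time. Fix $0<T_1<T_2<T$. Let $\eta(t)$ be smooth, equal to $1$ for $t\leq T_1$ and to $0$ for $t\geq T_2$. Let $\tilde\eta(t)$ be smooth, equal to $1$ for $t\leq T_2$ and to $0$ for $t\geq T$. The commutators $[D,\eta]$ and $[D,\tilde\eta]$ are pseudodifferential operators of order $\alpha-1<\alpha/2$, so they map $H^{\alpha/2}(\R)$ to $L^2(\R)$.

We have $\tilde\eta u\in E_0$ and $\LL(\tilde\eta u)\in L^2$. Lemma \ref{decay} with $s=1$ gives $\norm{\Lambda(\tilde\eta u)}_{(k)}=O(r_k)$. Since $D$ is causal,
$$F_1:=[D,\eta]u=[D,\eta](\tilde\eta u),$$
and $F_1=0$ for $t<T_1$. In particular $[F_1]_{1/2,p}<\infty$.

Now $\eta u\in E_0$ and $\LL(\eta u)=R\eta e^{-\tau t}f+F_1$. We multiply by $e^{-\sigma t}$, $\sigma>0$, and apply \eqref{apriori} with $\tau+\sigma$ in place of $\tau$:
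$$\norm{e^{-(\tau+\sigma)t}\eta f}\leq C[e^{-\sigma t}F_1]_{1/2,p}\leq Ce^{-\sigma T_1}[F_1]_{1/2,p}.$$
Letting $\sigma\to\infty$ shows that $f=0$ for $t<T_1$. Since $T_1<T$ is arbitrary, $f=0$.\qed

\section{Proof of Theorem \ref{t2}}

Condition (H3) implies (H2), and we use Section 2 with $p=2$. Let
$$\LL'=D-\dv'(a'\nabla'):\VV\to\VV^*,\qquad B=\rho^{-1}\LL',\qquad \operatorname{Dom}B=\{v\in\VV:\ \LL'v\in\HH\}.$$
Since $b=0$, we have $\LL_0=\rho(B-\partial_y^2)$. As $\beta>\alpha/2$, Lemma \ref{energy} applies with $s=1$ and gives $\norm{\Lambda v}_\VV\leq C\norm{Bv}$. This bounds $Dv$, hence also $\dv'(a'\nabla'v)$. The matrix $a'$ is uniformly Lipschitz in $x'$, so elliptic regularity in the $\mathcal C^2$ domain $\omega$ \cite[Chapter 2]{Gr} yields
\begin{equation}\label{mr}\norm{\Lambda v}_\VV+\norm{\nabla'\nabla'v}\leq C\norm{Bv},\qquad v\in\operatorname{Dom}B.\end{equation}

Pairing $\rho(B+\sigma)v$ with $\Theta v$ and using \eqref{coer} below, we get $\norm{(B+\sigma)^{-1}}\leq C(\sigma+\tau^\alpha)^{-1}$ for $\sigma\geq0$. Thus $B$ is sectorial and invertible. By the theory of fractional powers \cite[Chapter 3]{Ha}, $P=B^{1/2}$ satisfies
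\begin{equation}\label{bal}P^{-1}=\frac1\pi\int_0^\infty\sigma^{-1/2}(B+\sigma)^{-1}d\sigma,\end{equation}
$\operatorname{Dom}B$ is a core for $P$, and $e^{-yP}$ is an exponentially decaying analytic semigroup. Its bound depends only on the constant in the resolvent estimate. The operators $P^{-1}$ and $e^{-yP}$ are causal because the resolvents of $B$ are, and then so is $P=\lim_{y\to0}y^{-1}(1-e^{-yP})$.

\begin{lem}\label{kato}
We have $\operatorname{Dom}P=\VV$ and $C^{-1}\norm{v}_\VV\leq\norm{Pv}\leq C\norm{v}_\VV$. Moreover, $\mathcal P_j:X_j\to L^2(\Sigma)$ is an isomorphism for $j=N,D$.
\end{lem}
\begin{proof}
Let $v\in\operatorname{Dom}B$ and $U(y)=e^{-yP}v$, so that $\rho U''=\LL'U$. For $y>0$ put $\mathcal E=\norm{\DD\Lambda^{1/2}U}^2_{(y,\infty)}$, which is finite by \eqref{mr}. Pairing the equation with $\Theta\Lambda U$ on $(y,\infty)$ gives $\mathcal E\leq C\norm{U'(y)}\norm{\Lambda U(y)}$. Pairing it with $U'$ gives
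$$\big|\ip{\rho U'(y)}{U'(y)}-\ip{a'\nabla'U(y)}{\nabla'U(y)}\big|\leq2\int_y^\infty|\ip{DU}{U'}|\leq\mathcal E.$$
Also $\norm{\Lambda U(y)}^2=-2\re\int_y^\infty\ip{\Lambda U'}{\Lambda U}\leq\mathcal E$. These three inequalities show that $\norm{U'(y)}$ and $\norm{U(y)}_\VV$ are comparable. Letting $y\to0$ gives the equivalence on $\operatorname{Dom}B$. This space is a core for $P$, and it is dense in $\VV$ because $\HH$ is dense in $\VV^*$. The first assertion follows.

By \eqref{mr} and Lemma \ref{energy}(iii), $\mathcal P_N$ is an isomorphism, and the resolvents of $\rho^{-1}\mathcal P_N$ are the restrictions to $(0,T)$ of $e^{\tau t}(B+\sigma)^{-1}e^{-\tau t}$. So its square root is defined and, by \eqref{bal}, $\mathcal P_D^{-1}$ is the restriction of $e^{\tau t}P^{-1}\rho^{-1}e^{-\tau t}$. Since $P:\VV\to\HH$ and its inverse are causal, this restriction is an isomorphism from $L^2(\Sigma)$ onto $X_D$.
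\end{proof}

\textbf{Proof of Theorem \ref{t2}.} We first assume \eqref{nd}, and normalize $R^0=1$ as before. This conjugates $\mathcal H_j$ by $R^0$ and does not change its spectrum.

\emph{Step 1: an approximate solution.} For $h\in\HH$ let $v=(\LL')^{-1}h$, and put
$$W=v\quad\text{in case (N)},\qquad W=v-\chi e^{-yP}v\quad\text{in case (D)}.$$
The Cauchy data $(W(0),\partial_yW(0))$ are $(v,0)$ and $(0,Pv)$ respectively, and $\partial_yW(\ell)=0$. By \eqref{mr} and Lemma \ref{kato},
\begin{equation}\label{W}\norm{\nabla^2W(y)}+\tau^{\alpha/2}\norm{\nabla W(y)}+\tau^\alpha\norm{W(y)}\leq C\norm{h},\qquad0\leq y\leq\ell.\end{equation}
Moreover $\LL'W-\rho\partial_y^2W=h+F_1$, where $F_1=0$ for $y<\ell/2$ and $\norm{F_1(y)}\leq C\norm{h}$. With $Z=(a-a^0)\nabla W$, we thus have
\begin{equation}\label{green}\ip{\LL W}{z}+\ip{\rho\partial_yW(0)}{z(0)}=\ip{h+F_1+qW}{z}+\ip{Z}{\nabla z},\qquad z\in E.\end{equation}

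We integrate the last term by parts away from the side. Let
$$\theta=\chi(y)\min\big(1,\dist(x',\partial\omega)/y\big).$$
Since $|a-a^0|\leq Cy$, the matrix $\theta(a-a^0)$ is Lipschitz in $x$ and vanishes on $\partial\Omega$. Hence $\ip{\theta Z}{\nabla z}=-\ip{\dv(\theta Z)}{z}$. For $y<\ell/2$, both $1-\theta$ and $\nabla\theta$ vanish outside the strip $\dist(x',\partial\omega)\leq y$. The $L^2$ norm of any $\psi\in H^1(\omega)$ on this strip is at most $Cy^{1/2}\norm{\psi}_{H^1(\omega)}$. Therefore, for $0<y<\ell$,
\begin{equation}\label{strip}\norm{((1-\theta)\nabla W)(y)}+\norm{(\nabla\theta\cdot Z)(y)}\leq C\min(y^{1/2},\tau^{-\alpha/2})\norm{h}.\end{equation}
In particular $[(1-\theta)Z]_{3/2,2}\leq o(1)\norm{h}$.

Next, $\dv Z=\gamma\cdot\nabla W+(a-a^0):\nabla^2W$, where $\gamma_k=\sum_i\partial_{x_i}(a-a^0)_{ik}$. By (H3) there are bounded $\gamma^0(t,x')$ and $q^0(t,x')$ with $|\gamma-\gamma^0|+|q-q^0|\leq C\eps(y)$. Set
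$$h_1=q^0W(0)-\gamma^0\cdot\nabla W(0),\qquad F_2=F_1+qW-\dv(\theta Z)-h_1.$$
By \eqref{W} and \eqref{strip}, $\norm{h_1}\leq o(1)\norm{h}$ and $\norm{F_2(y)}\leq C(\eps(y)+y^{1/2})\norm{h}$. The right-hand side of \eqref{green} equals $\ip{R(h+h_1)-\Phi_h}{z}$, where
$$\ip{\Phi_h}{z}=\ip{(R-1)(h+h_1)-F_2}{z}-\ip{(1-\theta)Z}{\nabla z}.$$
Lemma \ref{emb} gives $\norm{\Phi_h}_Y\leq o(1)\norm{h}$. If $h$ vanishes for $t<t_0$, then so does $h_1$, and $\Phi_h\in Y_{t_0}$.

\emph{Step 2: correction.} By Proposition \ref{main} there is $(u_1,h_2)\in E_0\times\HH$ with $\LL u_1=Rh_2+\Phi_h$. The operator $\mathcal Kh=h_1+h_2$ is causal and has norm $o(1)$. The function $u=W+u_1$ satisfies
$$\ip{\LL u}{z}+\ip{\rho\partial_yW(0)}{z(0)}=\ip{R(1+\mathcal K)h}{z},\qquad z\in E,$$
and $u(0)=W(0)$. So $u$ solves the conjugated direct problem, in case (N) or (D), with source $R(1+\mathcal K)h$. By \eqref{apriori}, $\norm{u_1(y)}\leq y^{1/2}\norm{\partial_yu_1}_{(0,y)}=O(y^2)$. The measurement of $u$ is therefore $v$ in case (N) and $Pv$ in case (D).

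Let $\mathcal K_T$ be the restriction of $e^{\tau t}\mathcal Ke^{-\tau t}$ to $(0,T)$. Its operator norm is $o(1)$ for the norm $\norm{e^{-\tau t}\,\cdot\,}_{L^2(\Sigma)}$, so $1+\mathcal K_T$ is invertible. By causality, we have proved that $\mathcal M_j(1+\mathcal K_T)=\mathcal P_j^{-1}$. Hence $\mathcal M_j$ is defined on all of $L^2(\Sigma)$ and (ii) holds. The operator $\mathcal H_j=1-(1+\mathcal K_T)^{-1}$ does not depend on $\tau$, and its weighted norm is $o(1)$. Its spectral radius is thus zero, which gives the series for $f$.

\emph{Step 3: general $R$.} The measurement is linear in $R$, and $R=(R+\mu)-\mu$, where both terms satisfy \eqref{nd} for a large constant $\mu$. So $\mathcal M_j$ is always well defined and bounded. Since (ii) implies (iii), it remains to show that (iii) implies (i).

Suppose that \eqref{nd} fails. Choose $f_n$ of norm one, supported in $\{|R^0|\leq1/n\}$ and in a time interval of length $1/n$. Fix $\tau$ and let $F_n=e^{-\tau t}(R-R^0)f_n$. This sequence is bounded in $L^2$, and its Fourier transform in $t$ is $O(n^{-1/2})$ in $L^2(\Omega)$, uniformly in $\xi$. Hence $\norm{\Lambda^{-1}F_n}\to0$, and $\norm{F_n}_Y\to0$ by Lemma \ref{emb}.

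Proposition \ref{main} with $R=1$ gives $k_n\to0$ in $L^2(\Sigma)$ such that the solution with source $(R-R^0)f_n-k_n$ has zero Cauchy data and is $O(y^2)$. Thus $\mathcal M_jf_n$ is the measurement produced by the source $R^0f_n+k_n$. This source is independent of $y$ and tends to zero in $L^2(\Sigma)$. By the case $R=1$, $\mathcal M_jf_n\to0$ in $X_j$, so (iii) fails.\qed

\begin{rmk}\label{r1}
Let $d=2$, $q=0$, $R=1$, $V=H^1_0(\omega)$, and let $a$ be constant with $b\neq0$. A linear change of variables turns $\mathcal A$ into $-\Delta$ on a parallelogram, with an obtuse angle $\vartheta$ at one end of the face. Take polar coordinates $(r,\varphi)$ there, with $\varphi=0$ on the face. Put $W=t^2\zeta(r)r^\mu\cos(\mu\varphi)$, where $\mu=\pi/(2\vartheta)\in(1/2,1)$ and $\zeta$ is a cutoff near $0$. Then $W=u_N[F]$ with $F$ H\"older continuous in $x$. By Theorem \ref{t1}, $W|_{y=0}=\mathcal M_Nf$ for some $f\in L^2(\Sigma)$. This trace is not in $L^2(0,T;H^2(\omega))$, so Theorem \ref{t2} fails here.
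\end{rmk}

\subsection{Application to the recovery of coefficients}
\textbf{Proof of Corollary \ref{c1}.} The difference $v_1-v_2$ equals $u_D[fR]$ for $q=q_1$, $f=q_2-q_1$ and $R=v_2$, with $R^0=h_0$. Since $q_1$ is independent of $y$, (H3) holds and Theorem \ref{t2} applies. In its proof, the constants and the admissible values of $\tau$ depend on $q$ and $R$ only through $M$, $c$ and $\eps$.\qed

\section{Proof of Theorem \ref{t3}}

We construct a function of modulus one whose frequency components are as small as $\eps$ prescribes. We then make each component invisible by changing it in a thin layer. Put
$$\delta_k=8^{-k\alpha/2}\ell,\qquad \eps_k=\eta\,\eps(\delta_k),\qquad k\geq0,$$
where $\eta>0$ is small and in particular $\eps_0\leq1/2$. Constants in this section do not depend on $\eta$. Since $\eps$ is nondecreasing, concave and not $2$-Dini,
\begin{equation}\label{ek}\sum_k\eps_k^2=\infty,\qquad \eps_j\leq\eps_k\leq8^{(j-k)\alpha/2}\eps_j\quad\text{for }k\leq j.\end{equation}

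\begin{lem}\label{uni}
There are real functions $h_j\in\mathcal C^\infty(\R)$, vanishing for $t\leq0$, such that $\sum_{j\geq0}h_j$ converges in $L^2(0,T)$ to a function $S$ with $|S|=1$ a.e., and
\begin{equation}\label{hj}\delta_j^{-2}|I^\alpha h_j|+|h_j|+\delta_j^2|\partial_t^\alpha h_j|\leq C\eps_j\quad\text{on }(0,T).\end{equation}
\end{lem}
\begin{proof}
Define trigonometric polynomials by
$$S_0=0,\qquad \sigma_k=\eps_k(1-S_k^2)\sin(8^kt),\qquad S_{k+1}=S_k+\sigma_k.$$
By induction, $|S_k|\leq1$ and $\deg S_k\leq8^k/6$. Hence the frequencies $n$ of $\sigma_k$ satisfy $\frac23\,8^k\leq|n|\leq\frac43\,8^k$, and the $\sigma_k$ are orthogonal in $L^2(0,2\pi)$. Since $\deg(1-S_k^2)^2<2\cdot8^k$, we obtain
$$\frac12\sum_k\eps_k^2\norm{1-S_k^2}^2_{L^2(0,2\pi)}=\sum_k\norm{\sigma_k}^2_{L^2(0,2\pi)}\leq2\pi.$$
So $S_k$ converges in $L^2(0,2\pi)$ to a periodic function $S$, and $\norm{1-S_k^2}\to\norm{1-S^2}$. By \eqref{ek} this limit is zero, that is, $|S|=1$ a.e.

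Let $\sigma_k^+=\mathbf 1_{t>0}\sigma_k$ and $S^+=\mathbf 1_{t>0}S$. As $\sigma_k(0)=0$, Bernstein's inequality shows that $\sigma_k^+$ is Lipschitz with constant $C8^k\eps_k$. By Bohr's inequality it has a primitive bounded by $C8^{-k}\eps_k$. For $\kappa\in\mathcal C_0^\infty(\R)$ write $\kappa_j=8^j\kappa(8^j\cdot)$. If $\int\kappa=0$, then
$$|\kappa_j*\sigma_k^+|\leq C_\kappa8^{-|j-k|}\eps_k.$$
For $k<j$ this uses the Lipschitz bound. For $k\geq j$ it follows by integration by parts and does not need $\int\kappa=0$. Summing over $k$, with \eqref{ek} and $\alpha<2$, we get $|\kappa_j*S^+|\leq C_\kappa\eps_j$.

Choose a real $\varphi\in\mathcal C_0^\infty(0,1)$ with $\int\varphi=1$ and $\int t\varphi=\int t^2\varphi=0$. Put $h_0=\varphi*S^+$ and $h_j=(\varphi_j-\varphi_{j-1})*S^+$ for $j\geq1$. Then $\sum h_j=S$ in $L^2(0,T)$. The function $\varphi-\varphi_{-1}$, its derivatives and its first two primitives from $0$ have compact support and mean zero. Therefore
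$$|\partial_t^mh_j|\leq C8^{jm}\eps_j\quad\text{on }(0,T),\qquad m=-2,\dots,2,$$
where $\partial_t^{-1}=I^1$. For $j=0$ no cancellation is needed when $m\geq0$, and the cases $m<0$ follow by integration.

For $0<\theta<1$, splitting the integral defining $I^\theta$ at distance $r$ from $t$ and integrating the far part by parts gives
$$\norm{I^\theta\phi}_{L^\infty(0,T)}\leq Cr^\theta\norm{\phi}_{L^\infty(0,T)}+Cr^{\theta-1}\norm{I^1\phi}_{L^\infty(0,T)}.$$
With $r=8^{-j}$, this extends the preceding bound to $m=\pm\alpha$. Since $8^{j\alpha}=\ell^2\delta_j^{-2}$, we obtain \eqref{hj}.
\end{proof}

\textbf{Proof of Theorem \ref{t3}.} Let $\psi\in V$ be a real eigenfunction of $-\Delta_{x'}$ for the chosen side condition, with eigenvalue $\lambda$; in the conormal case take $\psi=1$. Put
$$L=\partial_t^\alpha+\lambda,\qquad g_j=I^\alpha h_j,\qquad f_j=Lg_j=h_j+\lambda g_j.$$
By \eqref{hj}, $\delta_j^{-2}|g_j|+|f_j|+\delta_j^2|Lf_j|\leq C\eps_j$ on $(0,T)$. With $\chi_j(y)=\chi(\ell y/\delta_j)$, define
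$$v_j=(1-\chi_j)g_j-\tfrac12y^2\chi_jf_j.$$
This function has zero initial data, zero Cauchy data at $y=0$, and $\partial_yv_j=0$ at $y=\ell$. A direct computation gives $(L-\partial_y^2)v_j=f_j+w_j$, where
$$w_j=\chi_j''g_j+\big(2y\chi_j'+\tfrac12y^2\chi_j''\big)f_j-\tfrac12y^2\chi_jLf_j.$$
Thus $\psi(f_j+w_j)$ is invisible. Moreover $w_j=0$ for $y\geq\delta_j$, and $|w_j|\leq C\eps_j(y/\delta_j)^2$. Since $\eps(y)/y$ is nonincreasing,
$$\sum_j|w_j|\leq C\eta\,\eps(y)\sum_{\delta_j>y}\frac y{\delta_j}\leq C\eta\,\eps(y).$$
Put $w=\sum w_j$ and $\tilde f=\sum f_j=S+\lambda\sum g_j$. As $\sum|g_j|\leq C\eta$, for small $\eta$ we have $1/2\leq|\tilde f|\leq3/2$ and $|w|\leq\eps(y)/2$.

Invisible sources form a closed subspace of $L^2(Q)$, so $\psi(\tilde f+w)$ is invisible. It equals $fR$ with $f=\psi\tilde f\neq0$ and $R=1+w/\tilde f$, and $|R-1|\leq\eps(y)$.\qed

\section*{Appendix}
\setcounter{section}{1}\setcounter{thm}{0}\setcounter{equation}{0}
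\renewcommand{\thesection}{\Alph{section}}

We prove Lemma \ref{energy}, starting from a standard commutator bound.

\begin{lem}\label{comm}
Let $0\leq\mu<\beta\leq1$ and let $m\in\mathcal C^\infty(\R)$ satisfy $|m^{(k)}(\xi)|\leq C_k(1+|\xi|)^{\mu-k}$ for all $k$. If $c(t)$ is bounded and $\beta$-H\"older, its commutator with the multiplier of symbol $m(\xi/\tau)$ has norm at most $C\tau^{-\beta}$ on $L^2(\R)$. In particular, under \eqref{time}, $\norm{\Lambda^sa^0\Lambda^{-s}-a^0}\leq C\tau^{-\beta}$ for $0<s<2\beta/\alpha$.
\end{lem}
\begin{proof}
Split $m=\sum_{j\geq0}m_j$ dyadically. The inverse Fourier transform $k_j$ of $m_j$ satisfies $|k_j(t)|\leq C2^{j(1+\mu)}(1+2^j|t|)^{-3}$. The $j$-th commutator has kernel bounded by $C\tau|k_j(\tau(t-t'))|\,|t-t'|^\beta$. By Young's inequality its norm is at most $C\tau^{-\beta}2^{j(\mu-\beta)}$, which is summable. For the last assertion take $m(\xi)=|1+i\xi|^{s\alpha/2}\geq1$.
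\end{proof}

\textbf{Proof of Lemma \ref{energy}.} Let $\Theta$ have symbol $e^{i\kappa\arctan(\xi/\tau)}$. We claim that for a suitable $\kappa$ and every fixed $x$,
\begin{equation}\label{coer}\re\ip{Dv}{\Theta v}\geq C^{-1}\norm{\Lambda v}^2,\qquad \re\ip{aX}{\Theta X}\geq C^{-1}\norm{X}^2,\end{equation}
and likewise for $a^0$. The first inequality holds whenever $|\alpha-\kappa|<1$. If $\alpha\leq1$, take $\kappa>0$ small; the second one then follows from $\norm{\Theta-1}\leq\kappa\pi/2$. If $\alpha>1$, take $\kappa=\alpha/2$, so that $\re\Theta\geq\cos(\alpha\pi/4)>0$. By Lemma \ref{comm},
$$\ip{aX}{\Theta X}=\ip{a^{1/2}X}{\Theta a^{1/2}X}+O(\tau^{-\beta})\norm{X}^2,$$
which proves \eqref{coer}.

The potential contributes at most $C\tau^{-\alpha}\norm{\Lambda u}^2$, and conjugation by $\Lambda^s$ changes $a^0$ by $O(\tau^{-\beta})$. Hence (i) follows from \eqref{coer} and the Lax--Milgram theorem. Testing with $\zeta^2\Theta U$ gives \eqref{cacc}. Applying \eqref{cacc} to difference quotients in $y$ completes (ii).

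For (iii), let $\Phi$ vanish for $t<t_0$. For $\re z\geq0$, let $L^z$ be the operator with $\tau$ replaced by $\tau+z$. It is invertible, since $L^{z+i\sigma}=e^{-i\sigma t}L^ze^{i\sigma t}$ for real $\sigma$. The function $u_z=(L^z)^{-1}e^{-zt}\Phi$ is holomorphic in $\re z>0$ and continuous up to the boundary. As $e^{zt}u_z$ does not depend on the imaginary part of $z$, it does not depend on $z$. Thus $\norm{e^{-zt}u_0}\leq C_\Phi e^{-zt_0}$ for all $z>0$, which forces $u_0=0$ for $t<t_0$. This is causality.

Since $D^{-1}=e^{-\tau t}I^\alpha e^{\tau t}$ on functions vanishing for $t<0$, the formula in (iii) defines a weak solution. To prove uniqueness, let $u$ be a weak solution with $F=0$. Let $\mathcal A_1=-\Delta$ with the same form domain. Extend $G=(\mathcal A_1-\mathcal A)u$ by zero and set $\tilde u=(D+\mathcal A_1)^{-1}e^{-\tau t}G$. On $(0,T)$, the function $v=e^{\tau t}\tilde u-u$ satisfies $v+I^\alpha\mathcal A_1v=0$. Applying the spectral projections of $\mathcal A_1$ on bounded sets, we obtain homogeneous Volterra equations with bounded operators, so $v=0$. Hence $\LL\tilde u=0$ for $t<T$, and causality gives $u=0$.

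Reversing time exchanges $D$ and $D^*$, and the arguments for (i) and (iii) do not use the cylindrical structure. This gives the last assertion of the lemma.\qed

\end{document}
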